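\documentclass[reqno,12pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{question}{Question}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\t}{\mathfrak{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\diam}{diam}

\title[The ends of the aggregation tree]{One-dimensional long-range diffusion-limited aggregation: the ends of the aggregation tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the ends of the aggregation tree of one-dimensional long-range DLA, for symmetric walks whose step probabilities are of order $|x|^{-1-\alpha}$. Amir showed that there are two ends when $\alpha>3$. We prove that there is exactly one end when $\frac12<\alpha\le3$, and that there are continuum many when $\alpha<\frac12$. This answers his question about the range $2<\alpha<3$, and his two other questions on ends for all such walks with $\alpha\ne\frac12$. In particular, harmonic competition has a phase transition at $\alpha=\frac12$.
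\end{abstract}

\maketitle

\section{Introduction}

Amir, Angel, Benjamini and Kozma \cite{AABK} introduced a version on $\Z$ of the diffusion-limited aggregation (DLA) of Witten and Sander \cite{WS}. The initial aggregate is $A_0=\{0\}$. Particles arrive one at a time from infinity, each following a random walk with long jumps. When a particle at $x$ tries to jump onto a point $a$ of the aggregate, it stops and $x$ joins the aggregate. We call $a$ the \textbf{parent} of $x$. Joining each point to its parent turns $A_\infty=\bigcup A_n$ into the \textbf{aggregation tree} $\t_\infty$ of Amir \cite{A}.

Following \cite{AAK}, an \textbf{$\alpha$-walk} is a symmetric random walk on $\Z$ whose transition probabilities satisfy
\[
c|x-y|^{-1-\alpha}\le p_{x,y}\le C|x-y|^{-1-\alpha}\qquad(x\ne y).
\]
The papers \cite{AABK,AAK} study the diameter of $A_n$. They find phase transitions at $\alpha=3$ and $\alpha=2$, and conjecture a third at $\alpha=\frac12$. We study the \textbf{ends} of $\t_\infty$, that is, its infinite simple paths starting at $0$. Their number is the number of arms of the aggregate which grow forever. It was known only in the regime where the process has renewal times.

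\begin{thm}[\cite{A}, Lemma 19]\label{T:two}
For an $\alpha$-walk with $\alpha>3$, the tree $\t_\infty$ a.s.\ has two ends.
\end{thm}

Amir asked for the number of ends when $2<\alpha<3$, whether the number of ends is always a.s.\ constant, and whether it is always $1$, $2$ or $\infty$ \cite[Questions 1--3]{A}. The corresponding problem for DLA on $\Z^d$ is Question 3.10 of \cite{SH}. Our main result is the following.

\begin{thm}\label{T:main}
For every $\alpha$-walk, all degrees in $\t_\infty$ are a.s.\ finite. Moreover:
\begin{enumerate}
\item If $\frac12<\alpha\le3$, then $\t_\infty$ a.s.\ has exactly one end.
\item If $0<\alpha<\frac12$, then $\t_\infty$ a.s.\ has continuum many ends.
\end{enumerate}
\end{thm}

Thus the values $1$, $2$ and $\infty$ all occur. The number of ends is unaffected by the loss of the variance at $\alpha=2$ and by the loss of recurrence at $\alpha=1$.

In the \textbf{harmonic competition} model of \cite{A}, the points of a finite initial aggregate are coloured, and each new point takes the colour of its parent. A colour \textbf{survives} if it is taken infinitely often. As in first-passage percolation \cite{HP}, survival is governed by the ends of the tree.

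\begin{coro}\label{C:comp}
Start harmonic competition for an $\alpha$-walk from any finite coloured set.
\begin{enumerate}
\item If $\frac12<\alpha\le3$, then a.s.\ exactly one colour survives.
\item If $0<\alpha<\frac12$, then with positive probability all the colours survive.
\end{enumerate}
\end{coro}

For $\frac12<\alpha<3$ we first bound the total exposure of an interval to future particles. The bound is uniform in the current aggregate and has no logarithmic loss. It implies that, with probability bounded below, only boundedly many edges leave a suitable large interval, and that all of them are long. Given the positions of the particles, their parents are independent. So these few edges can all be given the same colour at bounded cost, which traps the other colours.

At $\alpha=3$ we show that the diameter is of order $n\sqrt{\log n}$. A jump across the whole aggregate then has probability of order $1/(n\log n)$. This is just enough for such jumps to occur infinitely often, and we show that they merge the two sides of the tree.

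The case $\alpha<\frac12$ is the hardest. The danger is that the family of one remote particle outgrows and engulfs all the others. To exclude this we prove upper and lower bounds on the growth of a family which match to leading order in the exponent, constant included. The growth turns out to be stretched exponential in the natural continuous time. Its hierarchical structure, and the convolution inequality behind the upper bound, are adapted from long-range percolation and its first-passage version \cite{B,T,CD,HF}. Limits along doubly exponential scales are used in \cite{BL}. Those models are monotone and DLA is not, so we match the two bounds by a contraction argument. It builds on the observation of \cite{AAK} that a remote particle starts an approximate time-changed copy of the process. A similar transition in the survival of neutral types was predicted for long-range range expansions in \cite{PH}.

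We do not settle the case $\alpha=\frac12$, nor do we treat walks with irregular tails.

\section{Preliminaries and notation}

Throughout, $R$ is an $\alpha$-walk, $\P_x$ is its law from $x$, $T_A=\min\{n>0:R_n\in A\}$ and $p(x,A)=\sum_{a\in A}p_{x,a}$. We put $\cL f(x)=\sum_yp_{x,y}(f(y)-f(x))$. Intervals are subsets of $\Z$. We write $B(x,r)=[x-r,x+r]$ and $B_r=B(0,r)$, and $I^d$ is the $d$-neighbourhood of $I$. The positive constants $c,C$ may change from line to line, and never depend on the aggregate. $X\lesssim Y$ means $X\le CY$, and $X\approx Y$ means $X\lesssim Y\lesssim X$. The abbreviation w.h.p.\ means with probability tending to $1$.

For a finite nonempty set $A$, let $h_A=0$ on $A$, and for $x\notin A$ let
\[
h_A(x)=\P_x(T_A=\infty)\quad(\alpha<1),\qquad
h_A(x)=\frac{\P_\infty(T_x<T_A)}{\P_x(T_A<T_x)}\quad(\alpha\ge1).
\]
Here $\P_\infty$ is the average of the limits of $\P_y$ as $y\to\pm\infty$. The second expression is therefore the expected number of visits to $x$ by a walk from infinity before it hits $A$. By the gluing formulas of \cite[Lemma 2.1]{AABK} and \cite[Section 2]{AAK}, the next particle is added at $x$ with parent $a$ with probability proportional to $h_A(x)p_{x,a}$.

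We have $\cL h_A=0$ off $A$. For $\alpha\ge1$ this follows by comparing the laws of the last step and of the last two steps of the particle in \cite[Lemma 2.1]{AABK}. On $A$, the function $e_A=\cL h_A$ is the escape probability if $\alpha<1$ and the harmonic measure if $\alpha\ge1$. In both cases $0\le e_A\le1$.

\subsection{DLA in continuous time}
Let each $a\in A$ \textbf{give birth} at $x$ at rate $h_A(x)p_{x,a}$. Each vertex gives birth at total rate $e_A(a)\le1$, so there is no explosion, and the jump chain is the DLA. We write $A(t)$ for the aggregate at time $t$. We write $A_n$ for the aggregate after $n$ births, and $\F_n$ for the history up to then. The law of the process started from $A$ is $\P^A$, and $\P=\P^{\{0\}}$. An edge is directed from parent to child, and its length is their distance in $\Z$.

The rates depend only on the set $A$ and not on the tree. This gives the following.

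\begin{lemma}\label{L:parents}
Given the positions and times of all births, the parents of different vertices are independent. The parent of $x$ is the older vertex $a$ with probability proportional to $p_{x,a}$.
\end{lemma}

The rate of births in an interval $I$ is $\beta_A(I)=\sum_{x\in I}h_A(x)p(x,A)$. For $d\ge1$, take $\phi:\Z\to[0,1]$ equal to $1$ on $I^d$ and to $0$ off $I^{2d}$, with second differences $O(d^{-2})$. Vertices in $I^d$ give birth at total rate at most $\sum\phi\,\cL h_A=\sum h_A\,\cL\phi$. Hence
\begin{equation}\label{e:flux}
\beta_A(I)\le\sum_xh_A(x)\cL\phi(x)+\sum_{x\in I}h_A(x)\,p(x,\Z\setminus I^d).
\end{equation}

\section{The exposure of an interval}

Let $\Phi(r)$ be $r^\alpha$, $r^2/\log(1+r)$ or $r^2$, according as $\alpha<2$, $\alpha=2$ or $\alpha>2$. This is the order of the time the walk needs to move a distance $r$. Put
\[
M(r)=\Big(\frac{r^{1+\alpha}}{\Phi(r)}\Big)^{1/2},\qquad
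\Psi(r)=\frac{r^\alpha}{M(r)}=\frac{M(r)\Phi(r)}r .
\]
In the three cases $M(r)$ equals $\sqrt r$, $\sqrt{r\log(1+r)}$ and $r^{(\alpha-1)/2}$.

Let $\bar h_A(I)$ be the average of $h_A$ over $I$. The \textbf{exposure} of $I$ during a period of time is the integral of $\bar h_{A(t)}(I)$ over that period. Define
\[
W(r)=\sup\Big\{\E^A\!\int_0^\infty\bar h_{A(t)}(I)\,dt\ :\ |I|=r,\ A\text{ finite},\ A\cap I\ne\emptyset\Big\}.
\]

\begin{prop}\label{P:exposure}
If $\alpha>\frac12$ then $W(r)\lesssim\Psi(r)$. If $\alpha\le\frac12$ then $W(r)\lesssim r^{\alpha/2}$.
\end{prop}

The proof uses a substitute for the Harnack inequality.

\begin{lemma}\label{L:harnack}
There is $C_0$ such that for every integer $K\ge2$, every $r\ge r_0(K)$, all intervals $J\subset I$ with $|I|=r$ and $|J|=r/K$, and every $A$,
\[
\bar h_A(I)\le C_0\,\bar h_A(J)+C_0K\,\frac{\Phi(r)}r\,\beta_A(I^{3r}).
\]
\end{lemma}

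\begin{proof}
We claim that there are $c_0>0$, not depending on $K$, and an integer $t\le\Phi(r)$ such that
\[
\P_x(R_t\in J,\ R_0,\dots,R_t\in I^{3r})\ge c_0/K\qquad(x\in I).
\]
For $\alpha\ge2$ this follows from the functional central limit theorem. Indeed, the processes $R_{\lfloor s\Phi(r)\rfloor}/r$ are tight, and their limits are Brownian motions with variance bounded above and below. For $\alpha<2$, we may declare each step special with probability $cr^{-\alpha}$, in such a way that special steps are uniform on $B_{2r}\setminus\{0\}$. Take $t$ to be a small constant times $r^\alpha$. With probability at least $c$, exactly one of the first $t$ steps is special and the partial sums of the others stay in $B_{r/2}$. Given this, $R_t\in J$ with probability at least $(|J|-1)/4r$. This proves the claim.

Now place mass $h_A(x)$ at each $x$, move it by the walk, and kill it on $A$. The surviving mass has density $h_A$ at all times, because $p$ is symmetric and $\cL h_A=0$ off $A$. At each step, the mass killed by a jump that starts in $I^{3r}$ is $\beta_A(I^{3r})$. Therefore
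\[
\frac{c_0}K\sum_{x\in I}h_A(x)\le\sum_{x\in J}h_A(x)+t\,\beta_A(I^{3r}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:exposure}]
If $I$ meets $A$, then each $x\in I$ is born at rate at least $cr^{-1-\alpha}h_{A(t)}(x)$. It is born at most once, so $W(r)\lesssim r^{1+\alpha}$. In particular $W$ is finite.

Let $r\ge r_0(K)$ be a power of $K$, and divide $I$ into $K$ equal intervals. One of them, $J$, meets $A$. Let $\tau\le\infty$ be the time of the $\lceil M(r)\rceil$-th birth in $I^{3r}$. Then $\E^A\int_0^\tau\beta_{A(t)}(I^{3r})\,dt\le\lceil M(r)\rceil$. By Lemma \ref{L:harnack}, the expected exposure of $I$ before $\tau$ is at most $C_0W(r/K)+CK\Psi(r)$.

Let $J'$ be any of the $K$ intervals. After $\tau$, births occur in $J'$ at rate at least $cK^{-1}M(r)r^{-\alpha}\,\bar h_{A(t)}(J')$. So its expected exposure from $\tau$ until it first contains a vertex is at most $CK\Psi(r)$. Its expected exposure from then on is at most $W(r/K)$. Averaging over $J'$ gives
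\[
W(r)\le(C_0+1)W(r/K)+CK\Psi(r).
\]
If $\alpha>\frac12$, fix $K$ so large that $(C_0+1)\Psi(r/K)\le\frac12\Psi(r)$ for all $r\ge K$, and use induction. If $\alpha\le\frac12$ then $\Psi\le1$, and the same induction works with $r^{\alpha/2}$ in place of $\Psi$. For general $r$, enlarge $I$ until its size is a power of $K$.
\end{proof}

\begin{coro}\label{C:counts}
All degrees in $\t_\infty$ are a.s.\ finite. If $\alpha>\frac12$, the following hold under $\P^A$.
\begin{enumerate}
\item The expected number of future children of $a\in A$ at distance at least $\ell\ge1$ from $a$ is at most $C/M(\ell)$.
\item If $A$ meets $B_r$, the expected number of future births in $B_r$ is at most $CM(r)$.
\end{enumerate}
\end{coro}

\begin{proof}
The expected number of children of $a$ at distance in $[\ell,2\ell]$ is at most $C\ell^{-\alpha}$ times the expected exposure of $B(a,2\ell)$. Summing over dyadic scales gives (1), and the finiteness of the degrees for every $\alpha$.

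For (2), use \eqref{e:flux} with $I=B_r$ and $d=r$. We have $r^{-\alpha}\lesssim1/\Phi(r)$ and $|\cL\phi|\lesssim1/\Phi(r)$. For $|x|\ge6r$ we also have $|\cL\phi(x)|\lesssim r|x|^{-1-\alpha}$. The expected number of births is thus at most a constant times
\[
\frac{r\Psi(r)}{\Phi(r)}+\sum_{j\ge0}r(2^jr)^{-\alpha}\Psi(2^jr)\lesssim M(r)+\frac r{M(r)}\lesssim M(r).\qedhere
\]
\end{proof}

By the strong Markov property, (1) also applies to each later vertex at the time of its birth.

\section{The ends of the aggregation tree}

Since $\t_\infty$ is infinite and locally finite, it has at least one end.

\subsection{Walks with $\frac12<\alpha<3$}

\begin{prop}\label{P:die}
There is $c>0$ such that, from any finite set $A$ coloured in two colours, one of the colours dies out with probability at least $c$.
\end{prop}

\begin{proof}
Since $\alpha<3$, Corollary \ref{C:counts}(1) gives for each vertex $a$ and each $L\ge1$
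\begin{equation}\label{e:length}
\E\sum_{x\text{ a future child of }a}\min(|x-a|,L)\lesssim\sum_{\ell\le\lceil L\rceil}\frac1{M(\ell)}\lesssim\frac L{M(L)} .
\end{equation}
Let $\eps<\frac12$ be a small constant. Take $r$ so large that $\eps M(r)\ge|A|$, $\eps r\ge1$ and $A\subset B_{r/2}$, and put $n=\lceil\eps M(r)\rceil$. For an integer $y\in[3r/2,2r]$ consider the following events:
\begin{enumerate}
\item[(a)] $A_n\subset B_r$;
\item[(b)] no edge shorter than $\eps r$ leads from $B_y$ to its complement;
\item[(c)] at most $C_1$ edges of length at least $\eps r$ lead from $B_y$ to its complement;
\item[(d)] $|A_\infty\cap B_y|\le C_1M(r)$.
\end{enumerate}
If (a) fails, the lengths of the first $n$ edges, truncated at $r$, add up to at least $r/2$. By \eqref{e:length} this has probability at most $Cn/M(r)\lesssim\eps$.

An edge of length $\ell$ leaves $B_y$ for at most $\ell$ values of $y$. So by \eqref{e:length} and Corollary \ref{C:counts}(2), the probability that (b) fails, averaged over $y$, is at most
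\[
\frac Cr\cdot M(r)\cdot\frac{\eps r}{M(\eps r)}\lesssim\eps^{\delta}
\]
for some $\delta=\delta(\alpha)>0$. The expectations of the quantities in (c) and (d) are at most $CM(r)/M(\eps r)\le C/\eps$ and $CM(r)$. We can therefore fix $\eps$ and $C_1$, depending only on the walk, and then $y$, so that (a)--(d) all hold with probability at least $\frac12$.

Call a vertex $x\notin B_y$ \emph{free} if its parent lies in $S_x=\{a\in B_y:|a-x|\ge\eps r\}$. Condition on the positions and times of all births, on the set of free vertices, and on the parents of all other vertices. This determines whether (a)--(d) hold. Suppose that they do. The colouring of $A_n$ is then determined, and some colour, say blue, has at least $n/2$ vertices in $A_n$.

By Lemma \ref{L:parents}, the free vertices choose their parents independently. A free vertex $x$ chooses among the older vertices of $S_x$, with weights $p_{x,a}$. There are at most $C_1M(r)$ candidates, and they include all of $A_n$. The ratio of any two weights is at least $c\eps^{1+\alpha}$. So with probability at least $(c\eps^{2+\alpha}/C_1)^{C_1}$, every free vertex has a blue parent in $A_n$. By (b), every vertex outside $B_y$ is free or descends from a free vertex. On this event, then, all vertices outside $B_y$ are blue.
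\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} for $\frac12<\alpha<3$]
Fix $n$ and a colouring of $A_n$ in two colours. At every later step, the conditional probability that both survive is at most $1-c$. By L\'evy's zero-one law, a.s.\ one of them dies out. If $\t_\infty$ had two ends, their last vertices in $A_n$ would differ for large $n$. Giving these two vertices different colours would make both colours survive.
\end{proof}

\subsection{Walks with $\alpha=3$}

We work in discrete time and put $X_n=\max A_n$. By \cite[Lemma 4.2]{AABK}, quoted as Lemma 4 in \cite{A}, we have $h_A(x)\approx x-\max A$ for $x>\max A$. Hence
\begin{equation}\label{e:record}
\P^A(X_{n+1}=X_n+k\mid\F_n)\approx k\sum_{a\in A_n}(k+X_n-a)^{-4}\qquad(k\ge1).
\end{equation}
In particular each step is a \emph{record}, meaning that it increases $X$, with conditional probability at least $c$. All statements about $\max A_n$ apply to $-\min A_n$ as well.

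\begin{lemma}\label{L:speed}
For all $A$ and $n\ge2$, $\P^A(X_n-X_0\le cn\sqrt{\log n})\le Ce^{-n^{1/4}}$. For the process started from $\{0\}$, $\E X_n\lesssim n\sqrt{\log n}$.
\end{lemma}

\begin{proof}
Let $\rho_0<\rho_1<\cdots$ be the successive values of $X$. Except with exponentially small probability, the first $n$ steps contain $m=\lfloor cn\rfloor$ records. Put $L=m^{1/3}$. By \eqref{e:record}, the expectation of $\min(\rho_{i+1}-\rho_i,L)$, given the history up to the $i$-th record, is at least
\[
c\sum_{j<i}\frac{\mathbf 1\{\rho_i-\rho_j\le L\}}{\rho_i-\rho_j}.
\]
Suppose that $\rho_m-\rho_0\le vm$, where $v=\eps\sqrt{\log m}$. For each $d\le m^{1/4}$ the differences $\rho_i-\rho_{i-d}$, $d\le i<m$, add up to at most $dvm$. So at least $m/4$ of them are at most $2dv$, and $2dv\le L$. The conditional expectations thus add up to at least $cm(\log m)/v$. For small $\eps$ and large $m$ this exceeds $vm+m$. By Azuma's inequality, such a discrepancy has probability at most $e^{-m^{1/3}/2}$. This proves the first claim.

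By \eqref{e:record} again,
\begin{equation}\label{e:drift}
\E^A(X_{n+1}-X_n\mid\F_n)\lesssim\sum_{a\in A_n}\frac1{1+X_n-a}.
\end{equation}
Starting from $\{0\}$, the sum is at most $\sum_{j\le n}(1+X_n-X_j)^{-1}$. By the first claim, its expectation is $O(\sqrt{\log n})$.
\end{proof}

The next two lemmas show that little happens inside the aggregate. Put $\ell=n/\log n$.

\begin{lemma}\label{L:trap}
Suppose that $|A|\le5n$, $\diam A\le n^2$ and $I^\ell\subset[\min A,\max A]$. Then w.h.p.\ as $n\to\infty$, uniformly in $A$ and $I$, at most $n^{1/4}$ of the next $n^5$ particles are born in $I$, and none of those has a child at distance $\sqrt n$ or more.
\end{lemma}

\begin{proof}
Let $\sigma^2$ be the variance of a step and $\hat p$ its characteristic function. The potential kernel is $\mathsf a(x)=\frac1{2\pi}\int_{-\pi}^\pi\frac{1-\cos x\vartheta}{1-\hat p(\vartheta)}\,d\vartheta$. Since $1-\hat p(\vartheta)=\sigma^2(1-\cos\vartheta)+O(|\vartheta|^3)$, we have $\mathsf a(x)=|x|/\sigma^2+O(\log(2+|x|))$. A walk from $+\infty$ visits $x$ on average $\mathsf a(x)+x/\sigma^2$ times before it hits $0$ \cite[\S29]{S}. For $x<0$ this is $O(\log(2+|x|))$. Applying this at the two extreme points of a finite set $A'$ gives
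\[
h_{A'}\lesssim\log(2+\diam A')\quad\text{on }[\min A',\max A'].
\]

Let $d_j$ be the distance from $I$ to the nearer extreme point of $A_j$. By Lemma \ref{L:speed} and \eqref{e:drift}, w.h.p.\ $d_j\ge(\ell+j)/2$ and $\diam A_j\le n^6$ for all $j\le n^5$. While these bounds hold, use \eqref{e:flux} with $d=d_j/4$. The variance is finite, so $\sum|\cL\phi|\lesssim1/d_j$, and
\[
\beta_{A_j}(I)\lesssim\frac{\log n}{d_j}+\sum_{k\ge1}\frac k{(k+d_j)^3}\lesssim\frac{\log n}{\ell+j}.
\]
The sum of these bounds is $O(\log^2n)$, which gives the first claim. The second follows from Corollary \ref{C:counts}(1), as $M(r)=r$.
\end{proof}

\begin{lemma}\label{L:frozen}
A.s., for all large $n$, no vertex of $B_{n^2}$ gives birth after step $n^5$.
\end{lemma}

\begin{proof}
We use \cite[Lemma 16]{A}, which assumes only an upper bound on the tail of the step, with tail exponent $2.9$ and $\eps=0.1$. It states the following. Let $S\subset\Z\setminus B_N$ be finite, with $m=\min(\max S,-\min S)>2N$. Suppose that consecutive positive points $x<x'$ of $S\cup\{N\}$ satisfy $x'<x^{1.1}$, and likewise for $-S$. Then a walk from infinity hits $B_N$ before $S$ with probability at most $CN^{1.1}m^{-1.9}$.

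By Lemma \ref{L:speed} and Borel--Cantelli, a.s.\ $j\le X_j\le j^{1+o(1)}$ for large $j$. So a.s., for large $n$ and all $j\ge n^5$, the hypotheses hold with $N=n^2$, $S=A_j\setminus B_N$ and $m\ge j$. Since $\sum_n\sum_{j\ge n^5}n^{2.2}j^{-1.9}<\infty$, the conditional Borel--Cantelli lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} for $\alpha=3$]
Fix a large $\Lambda$. Let $n=4^k$ and $D=\Lambda n\sqrt{\log n}$. Let $\nu$ be the first step after $n$ at which $X$ increases by at least $6\ell$, and put $y=X_{\nu-1}$. Call the vertex born at step $\nu$ and its descendants \emph{heirs}. For $3n\le i<4n$, let $G_i\in\F_i$ be the event that:
\begin{enumerate}
\item[(a)] $A_i\subset B_D$, and both extreme points advance by at least $c(j'-j)\sqrt{\log n}$ between any steps $j<j'\le2n$ with $j'-j\ge\sqrt n$;
\item[(b)] $\nu\le2n$;
\item[(c)] all non-heirs in $A_i$ lie in $(-\infty,y+2\ell]$, and at most $n^{1/4}$ of those born after step $\nu$ are non-negative;
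\item[(d)] $A_i$ contains at least $cn$ heirs.
\end{enumerate}

\emph{Step 1: $\P(\bigcap_iG_i)\ge1-C/\Lambda-o(1)$.} Lemma \ref{L:speed} gives this bound for (a). We show that on (a) the other conditions fail with probability $o(1)$.

W.h.p.\ there are $cn$ records between steps $n$ and $2n$. They lie in $[0,D]$, so by Cauchy--Schwarz at least $cn^2\ell/D$ pairs of them are within distance $\ell$. By \eqref{e:record}, step $j+1$ increases $X$ by at least $6\ell$ with conditional probability at least $c\ell^{-2}|A_j\cap[X_j-\ell,X_j]|$. These probabilities add up to at least $cn^2/(\ell D)$, which tends to infinity. This gives (b).

On (a) and (b) we have $\min A_\nu\le-\ell$ and $y\ge cn\sqrt{\log n}$, and
\begin{equation}\label{e:old}
\frac{4n}y+\sum_{a\in A_{\nu-1}}\frac1{\ell+y-a}\lesssim\frac ny+\frac{\sqrt n}\ell+\sum_{d\le2n}\frac1{\ell+d\sqrt{\log n}}=o(1).
\end{equation}
These consequences are known at step $\nu$. Given them, Corollary \ref{C:counts}(1) shows that w.h.p.\ no vertex of $A_{\nu-1}$, and no negative vertex of $A_{4n}$, gives birth to the right of $y+\ell$ after step $\nu$. Apply Lemma \ref{L:trap} at step $\nu$ with $I=[0,y+2\ell]$. W.h.p.\ any line of descent through vertices born in $I$ after step $\nu$ moves by at most $n^{3/4}<\ell$. This gives (c). By (c), all records after step $\nu$ are heirs, and (d) follows.

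\emph{Step 2: heirs reach the left side infinitely often.} Let $E_i$ be the event that $G_i$ holds and that particle $i+1$ is an heir born in $[-5D,-4D]$. On $G_i$ its conditional probability is at least $cD\cdot D\cdot nD^{-4}$. The $E_i$ are disjoint by (a). So their union $E^{(k)}\in\F_{4n}$ satisfies
\[
\P(E^{(k)}\mid\F_n)\ge\frac{c\,\zeta_k}{\Lambda^2k},\qquad\text{where }\zeta_k=\P\Big(\bigcap_iG_i\Bigm|\F_n\Big).
\]
If $\sum\zeta_k/k<\infty$, the logarithmic averages of $1-\zeta_k$ tend to $1$. By Step 1 and Fatou's lemma, this has probability at most $C/\Lambda$. By the conditional Borel--Cantelli lemma, infinitely many $E^{(k)}$ occur with probability at least $1-C/\Lambda$.

\emph{Step 3: the non-heirs are trapped.} Condition on $\F_{i+1}$ and suppose that $E_i$ holds. By \eqref{e:old}, (a), (c) and Corollary \ref{C:counts}(1), w.h.p.\ no non-heir of $A_{i+1}$ ever again gives birth outside $[-2D,y+3\ell]$. Apply Lemma \ref{L:trap} with $I=[-3D,y+4\ell]$. As in Step 1, w.h.p.\ all non-heirs of $A_{n^5}$ lie in $I\subset B_{n^2}$.

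By L\'evy's zero-one law, this last event a.s.\ happens for infinitely many $k$ if $E^{(k)}$ does. When it happens for a large $k$, Lemma \ref{L:frozen} shows that all but finitely many vertices are heirs. Every end then passes through the vertex born at step $\nu$. Since there are infinitely many such vertices, there is only one end. Finally, let $\Lambda\to\infty$.
\end{proof}

\subsection{Walks with $\alpha<\frac12$}

We return to continuous time, and put
\[
\theta=1-\alpha,\qquad b=2\theta\in(1,2),\qquad\gamma=\log_2b .
\]
Since $h_A\le1$, a vertex gives birth at distance at least $\ell$ at rate at most $C\ell^{-\alpha}$. Also, \eqref{e:flux} with $d=|I|$ gives
\begin{equation}\label{e:births}
\beta_A(I)\lesssim|I|^\theta,\qquad\text{and hence}\qquad\sum_{x\in I}h_A(x)\mathbf 1\{p(x,A)>\iota\}\lesssim|I|^\theta/\iota .
\end{equation}
A vertex $x\in A$ is \textbf{$\iota$-isolated} if $p(x,A\setminus\{x\})\le\iota$.

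The \textbf{family} of a vertex consists of the vertex and its future descendants. If $0\in A$, let $F_t$ be the family of $0$ at time $t$, and put $N(t)=\sup_{A\ni0}\E^A|F_t|$. The $g$-th generation of $F_t$ has expected size at most $t^g/g!$. Thus $N(t)\le e^t$, and
\begin{equation}\label{e:gen}
\text{for $g>8t$, generation $g$ of $F_t$ has expected size at most $2^{-g}$.}
\end{equation}

We prove a lower bound and an upper bound on growth, show that they match, and then deduce coexistence.

\subsubsection*{Lower bounds on growth}

For $\ell\ge1$, let $U_\ell(x)$ be the average of $1-h_A$ over $B(x,\ell)$. It increases with $A$. The Green function satisfies $G(x)\approx(1+|x|)^{-\theta}$ \cite[Lemma 2]{AAK}, and $1-h_A=G*e_A$. Therefore
\begin{equation}\label{e:U}
U_\ell(x)\approx\sum_{a\in A}e_A(a)(\ell+|x-a|)^{-\theta}.
\end{equation}

\begin{lemma}\label{L:seeds}
Let $r$ be large, $\ell\ge1$ and $1\le S\le r$.
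\begin{enumerate}
\item If $U_\ell(0)\ge\eta$, then $U_r(0)\ge c\eta$ or $|A\cap B_r|\ge c\eta\ell^\theta$.
\item Suppose that $|A\cap B_r|\ge Sr^\alpha$. Call a vertex born in $B_r$ a \emph{seed} if it is $r^{-\alpha/2}$-isolated at birth and is at distance at least $r/S$ from all earlier seeds. Let $\tau$ be the first time at which there are $\lceil S/10\rceil$ seeds or $U_r(0)\ge\frac12$. Then $\E^Ae^{\mu\tau}\le e^{C\mu}$ for $0<\mu\le c$.
\item Suppose that $S\ell^\theta\ge r^\theta$. If $n$ points $x_i\in B_r$, at mutual distances at least $r/S$, satisfy $U_\ell(x_i)\ge\eta$, then $U_r(0)\ge c\eta n/S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{e:U}, $U_\ell(0)\lesssim\ell^{-\theta}|A\cap B_r|+U_r(0)$.

(2) Before $\tau$, the sum of $h_{A(t)}$ over $B_r$ is at least $r/2$. Sites near earlier seeds contribute at most $3r/10$. By \eqref{e:births}, sites with $p(x,A(t))>r^{-\alpha/2}$ contribute $o(r)$. Every vacant $x\in B_r$ has $p(x,A(t))\ge cS/r$. So seeds appear at rate at least $cS$.

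(3) For every $a$, the separation gives $\sum_i(\ell+|x_i-a|)^{-\theta}\lesssim\ell^{-\theta}+Sr^{-\theta}\lesssim Sr^{-\theta}$. For $|a|>2r$ the sum is at most $CS|a|^{-\theta}$. By \eqref{e:U}, $\sum_iU_\ell(x_i)\lesssim SU_r(0)$.
\end{proof}

In asymptotic statements below, each $o(\cdot)$ stands for some deterministic sequence, and w.h.p.\ is uniform in the initial set. We say that $x$ is \textbf{$(k,u)$-covered} if $U_\ell(x)\ge e^{-o(b^k)}$, where $\ell^\theta=e^{ub^k}$.

\begin{defn}
A pair $(u,s)\in(0,\infty)\times[0,\infty)$ is \textbf{attainable} if, from any finite $A\ni0$, w.h.p.\ as $k\to\infty$ the vertex $0$ is $(k,u)$-covered at time $(s+o(1))2^k$.
\end{defn}

By \eqref{e:U}, changing $\ell$ by a factor $e^{\eps b^k}$ changes $U_\ell$ by a factor of at most $Ce^{\eps b^k}$. So the set of attainable pairs is closed in $(0,\infty)\times[0,\infty)$. It is also invariant under $(u,s)\mapsto(bu,2s)$ and under the inverse map.

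\begin{lemma}\label{L:attain}
Some pair is attainable. If $(u,s)$ is attainable, then for every $\eps>0$,
\[
\sum_k\P\Big(\big|A((s+\eps)2^k)\big|<e^{(u-\eps)b^k}\Big)<\infty .
\]
\end{lemma}

\begin{proof}
Let $\tau(\ell,\eta)$ be the first time at which $U_\ell(0)\ge\eta$, and put
\[
\Theta(\ell,\eta,\mu)=\mu^{-1}\log\sup_{A\ni0}\E^Ae^{\mu\tau(\ell,\eta)}.
\]
Let $\kappa,\eta\le\frac12$ and $\mu\le c$. Put $r=c\eta\ell^b$, with the constant of Lemma \ref{L:seeds}(1). We claim that if $r\ge\ell\ge C$, then
\begin{equation}\label{e:double}
\Theta(r,c\kappa\eta,(1-\kappa)\mu)\le\frac2{1-\kappa}\,\Theta(\ell,\eta,\mu)+C .
\end{equation}
Put $S=(r/\ell)^\theta$, and stop as soon as $U_r(0)\ge c\kappa\eta$. If we have not stopped by time $\tau(\ell,\eta)$, then $B_r$ contains $c\eta\ell^\theta=Sr^\alpha$ vertices. Wait for $\lceil S/10\rceil$ seeds $x_i$. From that moment, let $\tau_i$ be the time until $U_\ell(x_i)\ge\eta$, and let $\bar\tau$ be the average of the $\tau_i$. At least a fraction $\kappa$ of the $\tau_i$ are at most $\bar\tau/(1-\kappa)$. By Lemma \ref{L:seeds}(3), we have stopped by then. By convexity, the conditional expectation of $e^{\mu\bar\tau}$ is at most $e^{\mu\Theta(\ell,\eta,\mu)}$. Multiplying the exponential moments of the three periods gives \eqref{e:double}.

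Iterate \eqref{e:double} from $(\ell_0,\eta_0,\mu)$, using $\kappa2^{-i}$ at the $i$-th step, where $\kappa$ is small. We get
\[
\log\frac1{\eta_i}\le\log\frac1{\eta_0}+C_\kappa i^2,\qquad b^{-i}\log\ell_i\ge\log\ell_0-C\log\frac1{\eta_0}-C_\kappa .
\]
In particular the condition $\ell_{i+1}\ge\ell_i$ always holds, provided that $\ell_0$ is large and $\eta_0\ge\ell_0^{-c}$. Write $\Theta_0=\Theta(\ell_0,\eta_0,\mu)$. By Markov's inequality,
\begin{equation}\label{e:tail}
\P^A\big(\tau(\ell_i,\eta_i)>(1+C\kappa)2^i(\Theta_0+C)\big)\le e^{-\mu2^{i-1}} .
\end{equation}

For the first claim, take $\ell_0$ large and $\eta_0=\frac12$. Before $\tau(\ell_0,\frac12)$, births occur in $B_{\ell_0}$ at rate at least $c\ell_0^{-\alpha}$, and there can be at most $2\ell_0$ of them. So $\Theta_0<\infty$ for small $\mu$, and \eqref{e:tail} gives an attainable pair.

For the second claim, take $\ell_0$ and $\eta_0\le\frac12$ from the definition of attainability at a large level $k_0$. By the Markov property, $\tau(\ell_0,\eta_0)$ is dominated by $(s+o(1))2^{k_0}$ times a geometric variable of mean $1+o(1)$. Hence $\Theta_0\le(s+\kappa)2^{k_0}$ for small $\mu$. Now use \eqref{e:tail} with $i=k-k_0$, and note that $U_\ell(0)\ge\eta$ forces $|A|\ge c\eta\ell^\theta$.
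\end{proof}

\subsubsection*{Upper bounds on growth}

For $\lambda>0$ put
\[
Y(\lambda)=\sup_{t\ge0}e^{-\lambda t}|F_t|,\qquad Z(\lambda)=\sup_{A\ni0}\E^AY(\lambda).
\]

\begin{lemma}\label{L:upper}
$Z(\lambda)$ is finite for all $\lambda>0$. For $\lambda\le2$, $0<\eps,q\le1$ and $A\ni0$,
\[
\E^AY(\theta\lambda+\eps)^q\le C_q\,\eps^{-3}\,Z(\lambda)^{q\theta}\,\E^AY(\lambda)^{q\theta}.
\]
\end{lemma}

\begin{proof}
Since $N(t)\le e^t$, we have $Z(2)<\infty$. It therefore suffices to prove the inequality when $Z=Z(\lambda)$ is finite; iterating it gives finiteness for all $\lambda$.

Fix an integer $t\ge1$. Let $Y_s=\sup_{s'<s}e^{-\lambda s'}|F_{s'}|$. Call an edge born at time $s\le t$ \emph{long} if its length is at least
\[
\ell_s=Y_sZe^{\lambda t}.
\]
A member of $F_t$ with no long edge in its ancestry lies in $B_{8t\ell_t}$, or has generation above $8t$. By \eqref{e:births}, the number of births in $B_L$ up to time $t$ is dominated by a Poisson variable of mean $CtL^\theta$. The sum over dyadic $L$ of the excesses of these numbers over $2CtL^\theta$ thus has bounded expectation. Together with \eqref{e:gen}, this bounds the number of such members by $Ct^2\ell_t^\theta+\Xi$, where $\E^A\Xi\le C$.

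The number of other members is at most the sum $\Sigma$, over the long edges of the family, of the size at time $t$ of the family of the child. For an edge born at time $s$, this size has conditional expectation at most $Ze^{\lambda(t-s)}$. Put
\[
\Lambda_v=C\int_0^v|F_s|\,\ell_s^{-\alpha}Ze^{\lambda(t-s)}\,ds,\qquad\text{so that }\Lambda_t\lesssim t\,\ell_t^\theta .
\]
For any stopping time $\tau\le t$, the edges born by time $\tau$ contribute at most $\E^A\Lambda_\tau$ to $\E^A\Sigma$. Stopping when $\Lambda$ reaches $y$ gives $\E^A\min(\Sigma,y)\le2\E^A\min(\Lambda_t,y)$. For $q<1$, integrating against $y^{q-2}dy$ gives $\E^A\Sigma^q\le2\E^A\Lambda_t^q$; this is Burkholder's argument \cite{Bu}. For $q=1$ the same bound is immediate. Altogether,
\[
\E^A|F_t|^q\lesssim t^2\,\E^A\ell_t^{q\theta}\le t^2e^{q\theta\lambda t}Z^{q\theta}\,\E^AY(\lambda)^{q\theta}.
\]
Multiply by $e^{-q(\theta\lambda+\eps)(t-1)}$ and sum over $t$.
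\end{proof}

For $\lambda>0$ and large $k$, let $\lambda_k=\theta^k(\lambda-2^{-k})$ and $Z_k=Z(\lambda_k)$. Lemma \ref{L:upper} and Jensen's inequality give $\log Z_{k+1}\le b\log Z_k+Ck$. Since $b>1$, the limit
\[
z(\lambda)=\lim_{k\to\infty}b^{-k}\log Z_k
\]
exists and is finite. It is non-increasing in $\lambda$, and convex by H\"older's inequality. Using $N(t)\le Z_ke^{\lambda_kt}$ with $2^k\approx t$ for the upper bound, and Lemma \ref{L:attain} for the lower bound, we get
\begin{equation}\label{e:N}
\log N(t)\approx t^\gamma\qquad\text{for large }t .
\end{equation}
Hence $z(\lambda)\ge\sup_{s>0}(cs^\gamma-\lambda s)>0$.

We now fix a point $\lambda$ at which $z$ is differentiable, and allow constants to depend on it. Put
\[
z=z(\lambda),\qquad s_*=-z'(\lambda),\qquad u_*=z+\lambda s_*,\qquad n_k=e^{u_*b^k},\qquad r_k=n_k^{1/\theta}.
\]
Note that $r_{k+1}=r_k^b=n_k^2$. We shall see that at time $s_*2^k$ there are about $n_k$ vertices, most of them at distance about $r_k$ from $0$.

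We record two estimates, valid for fixed $\delta>0$ and large $k$. The first is
\begin{equation}\label{e:window}
\E^A\sup_{|t-s_*2^k|\ge\delta2^k}e^{-\lambda_kt}|F_t|\le e^{(z-c(\delta))b^k},\qquad c(\delta)>0 .
\end{equation}
Indeed, for $t\ge(s_*+\delta)2^k$ we have $e^{-\lambda_kt}|F_t|\le Y(\lambda_k-\eps\theta^k)e^{-\eps(s_*+\delta)b^k}$, while $z(\lambda-\eps)=z+\eps s_*+o(\eps)$. Small $t$ is treated in the same way with $\lambda+\eps$.

Second, let $t\le(s_*+\delta)2^k$. The expected number of members of $F_t$ with an edge of length at least $L$ in their ancestry is at most
\begin{equation}\label{e:far}
CL^{-\alpha}\int_0^tN(s)N(t-s)\,ds\le CtL^{-\alpha}Z_{k-1}^2e^{\lambda_{k-1}t}\le L^{-\alpha}r_k^{1+C\delta}.
\end{equation}

\subsubsection*{Matching the two bounds}

The pair $(u_*,s_*)$ describes growth in the most favourable surroundings, whereas attainability concerns the least favourable ones. We compare both with the process started from one point, using the following lemma.

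\begin{lemma}\label{L:isolated}
There is $C_1$ with the following property. Let $t\ge1$ and $K\ge\max(t+1,N(t+1),C_1)$. Let $\cS$ be an increasing collection of finite sets, and put $\pi=\P(A(t)\in\cS)$. Suppose that $0$ is $K^{-C_1}$-isolated in $A$.

Then under $\P^A$ there is a martingale $(V_s)_{s\le t+1}$ of finite variation, with $V_0=\pi$ and $-1/K\le V\le2$, which jumps only when a vertex of $B(0,K^{C_1})$ gives birth. Outside an event of probability at most $1/K$, it satisfies:
\begin{enumerate}
\item if $F_t\in\cS$, then $V_{t+1}\ge1-1/K$;
\item if $V_{t+1}>1/K$, then $F_{t+1}\in\cS$, or $h_{A(t+1)}\le1-\frac1{4t}$ on $B(0,K^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho$ be a large fixed power of $K$, let $\rho'$ be a large fixed power of $\rho$, and choose $C_1$ last. Put $O_s=A(s)\setminus F_s$. Let $\tau$ be the first time at which $|F_s|>K^3$, or $F_s\not\subset B_\rho$, or $O_s$ meets $B_{\rho'}$.

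\emph{Step 1: $\P^A(\tau\le t+1)\le1/K$.} The first possibility has probability at most $K^{-2}$. If it does not occur, the second requires an edge of length at least $\rho/K^3$. This has probability at most $CK^4(\rho/K^3)^{-\alpha}\le K^{-2}$.

For the third, put $\omega(y)=(1+|y|/\rho')^{-1-\alpha}$. For $1\le L\le\rho'$,
\begin{equation}\label{e:omega}
\sum_{y:\,|y-x|\ge L}p_{x,y}\,\omega(y)\lesssim L^{-\alpha}\omega(x).
\end{equation}
Indeed, if $\rho'+|y|\ge\frac12(\rho'+|x|)$ then $\omega(y)\lesssim\omega(x)$. Otherwise $p_{x,y}\lesssim\rho'^{-1-\alpha}\omega(x)$, and $\sum\omega\lesssim\rho'$.

Let $\Gamma$ be the least constant such that, for every initial set and every vertex $a$ of it, the family of $a$ at time $t+1$ has expected $\omega$-weight at most $\Gamma\omega(a)$. By \eqref{e:omega} with $L=1$, $\Gamma$ is finite. Now take $L=\rho'/(t+1)$. A descendant of $a$ through $g$ edges, all shorter than $L$, has weight at most $(1+\frac g{t+1})^2\omega(a)$. By \eqref{e:gen}, such descendants have expected total weight at most $CK\omega(a)$. Decomposing the other lines of descent at their first edge of length at least $L$, we get
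\[
\Gamma\le CK(1+CKL^{-\alpha}\Gamma).
\]
So $\Gamma\lesssim K$. The probability that $O_{t+1}$ meets $B_{\rho'}$ is thus at most
\[
CK\sum_{a\in A\setminus\{0\}}\omega(a)\le CK\rho'^{1+\alpha}p(0,A\setminus\{0\})\le K^{-2}.
\]

\emph{Step 2: comparison of rates.} Fix a time before $\tau$, drop it from the notation, and put $\chi=h_O(0)$. Let $y\in B_{2\rho}$. The laws of $R_n$ from $0$ and from $y$ differ by at most $C\rho/\sqrt n$ in total variation, because the step law charges two adjacent integers. Either walk hits $O$ within $n$ steps with probability at most $Cn\rho'^{-\alpha}$. Taking $n\approx\rho'^{\alpha/2}$ gives
\begin{equation}\label{e:flat}
|h_O(y)-\chi|\le C\rho\,\rho'^{-\alpha/4}\le K^{-7}.
\end{equation}
For $y\notin F$ we have $h_{O\cup F}(y)=h_O(y)-\E_y[h_O(R_{T_F});T_F<T_O]$. Moreover $\P_y(T_O<T_F<\infty)\le C|F|\rho'^{-\theta}\le K^{-7}$. Hence $|h_{O\cup F}-\chi h_F|\le3K^{-7}$ on $B_{2\rho}$, and
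\begin{equation}\label{e:rates}
\sum_yp(y,F)\,|h_{O\cup F}(y)-\chi h_F(y)|\le K^3(3K^{-7}+C\rho^{-\alpha})\le K^{-2}.
\end{equation}

\emph{Step 3: the martingale.} Let $f(F,v)=\P^F(A(v)\in\cS)$ and $Q_s=\int_0^s\chi$. Consider $f(F_s,t-Q_s)$, stopped at $\tau$ or when $Q$ reaches $t$. By the backward equation for $f$ and \eqref{e:rates}, its drift is at most $K^{-2}$ in absolute value. Let $V$ be the martingale obtained by removing the drift. It differs from this process by at most $1/K$.

Suppose that $\tau>t+1$. Then (1) holds because $Q_s\le s$ and $\cS$ is increasing. For (2), note that $\chi$ decreases with time. If $\chi\ge t/(t+1)$ at time $t+1$, then $Q$ has reached $t$, and the stopped value of $f$ is $0$ unless $F_{t+1}\in\cS$. Otherwise \eqref{e:flat} gives the second alternative.
\end{proof}

We apply this lemma with $t\le(s_*+1)2^j$ and $K=K_j=e^{C_2b^j}$. By \eqref{e:N}, we may fix $C_2\ge u_*$ so that this choice is allowed for all large $j$.

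\begin{lemma}\label{L:fresh}
There are times $t_j=(s_*+o(1))2^j$ such that
\[
\P\Big(|A(t_j)\cap B(0,n_j^2)|\ge n_j^{1-o(1)}\Big)\ge e^{-o(b^j)}.
\]
\end{lemma}

\begin{proof}
We first claim that for $0<\eps<\alpha/3$ and all large $k$ there is a set $A$ in which $0$ is $Z_k^{-\alpha/2}$-isolated and $\E^AY(\lambda_k)\ge Z_k^{1-\eps}$.

Suppose that this fails for some $k$. Repeat the proof of Lemma \ref{L:upper} with $q=1$ and the smaller threshold $\ell_s=Y_sZ_k^{1-\eps}e^{\lambda_kt}$. A child born at time $s$ which is $Z_k^{-\alpha/2}$-isolated has expected family size at most $Z_k^{1-\eps}e^{\lambda_k(t-s)}$ at time $t$. By \eqref{e:births} and a dyadic sum, a vertex gives birth to non-isolated children at distance at least $\ell_s$ at rate at most
\[
CZ_k^{\alpha/2}\ell_s^{-2\alpha}\lesssim Z_k^{-\eps}\ell_s^{-\alpha}.
\]
So we still have $\E^A\Sigma\lesssim t\,\E^A\ell_t^\theta$, and we obtain $Z_{k+1}\le e^{Ck}Z_k^{b-\eps\theta}$. Since $z>0$, this is impossible for large $k$. The claim follows.

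Fix $m$ so large that $Z_{j+m}^{\alpha/2}\ge K_j^{C_1}$ for large $j$. Let $k=j+m$ and $q=\theta^m$, and take $A$ from the claim with $\eps=o(1)$. Applying Lemma \ref{L:upper} $m$ times gives
\[
Z_k^{1-o(1)}\le e^{O(k)}\,Z_{k-1}^{\theta}Z_{k-2}^{\theta^2}\cdots Z_j^{\theta^m}\,\E^AY(\lambda_j)^q .
\]
Since $\sum_{i=1}^m\theta^ib^{k-i}=b^k-qb^j$, we get $\E^AY(\lambda_j)^q\ge e^{(qz-o(1))b^j}$.

Fix a small $\delta$, and let $Y'$ be the supremum of $e^{-\lambda_jt}|F_t|$ over $|t-s_*2^j|<\delta2^j$. By \eqref{e:window} and Jensen's inequality, $\E^AY'^q$ obeys the same lower bound. By H\"older's inequality,
\[
\E^AY'^q\le e^{q(z-\delta)b^j}+Z_j^q\,\P^A\big(Y'>e^{(z-\delta)b^j}\big)^{1-q}.
\]
So the last probability is at least $e^{-o(b^j)}$. On this event $|F_t|\ge n_j^{1-C\delta}$ at time $t=(s_*+\delta)2^j$. Taking the expectation of $V_{t+1}$ in Lemma \ref{L:isolated}(1) gives
\[
\P\big(|A(t)|\ge n_j^{1-C\delta}\big)\ge e^{-o(b^j)}-3/K_j=e^{-o(b^j)}.
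\]

By \eqref{e:gen} and \eqref{e:far}, the expected number of vertices of $A(t)$ outside $B(0,n_j^2)$ is at most $r_j^{1-\alpha b+C\delta}\le n_j^{1-c}$, with $c$ independent of $\delta$. By Markov's inequality, these vertices can be discarded. Finally, let $\delta\to0$ slowly with $j$.
\end{proof}

\begin{prop}\label{P:match}
The pair $(u_*,s_*)$ is attainable.
\end{prop}

\begin{proof}
By Lemma \ref{L:attain} and scaling, there is an attainable pair $(u,s)$ with $u\in[u_*,bu_*]$. We show that for any such pair,
\begin{equation}\label{e:contract}
(u,s)+2^{-m-1}\big((u_*,s_*)-(u,s)\big)\quad\text{is attainable,}
\end{equation}
where $m$ is a constant. Since the set of attainable pairs is closed, iterating \eqref{e:contract} proves the proposition. We shall use that $\theta w-\alpha w'\ge\theta(1-2\alpha)u_*>0$ for all $w,w'\in[u_*,bu_*]$.

\emph{Step 1: one level of growth.} Let $w\in[u_*,bu_*]$ and $r=e^{(u+w)b^k}$. Suppose that a vertex $x$ is $(k,w)$-covered, or that $B(x,r)$ contains $e^{(w-o(1))b^k}$ vertices. We claim that w.h.p.\ $x$ is $(k+1,\frac{u+w}2)$-covered after a further time $(s+o(1))2^k$. The conclusion means that $U_r(x)\ge e^{-o(b^k)}$.

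By Lemma \ref{L:seeds}(1) we may assume the second hypothesis. Put $\ell^\theta=e^{ub^k}$ and $S=(r/\ell)^\theta=e^{(\theta w-\alpha u)b^k}$. By Lemma \ref{L:seeds}(2), w.h.p.\ within time $o(2^k)$ either $U_r(x)\ge\frac12$, or there are $Se^{-o(b^k)}$ seeds at mutual distances at least $r/S$. By attainability and Markov's inequality, w.h.p.\ half of them are $(k,u)$-covered a time $(s+o(1))2^k$ later. Lemma \ref{L:seeds}(3) gives the claim.

\emph{Step 2: a faster start for the seeds.} Let $j=k-m$, and put
\[
w=u+2^{-m}(u_*-u),\qquad r=e^{(u+w)b^k},\qquad S=e^{(\theta u-\alpha w)b^k}.
\]
Since $r\ge n_k^2$, we can fix $m$, independently of $(u,s)$, so that $r^{\alpha/2}\ge3K_j^{C_1}$ for large $k$.

W.h.p.\ the vertex $0$ is $(k,u)$-covered at time $(s+o(1))2^k$. We stop as soon as $U_r(0)\ge e^{-o(b^k)}$. Unless we stop, w.h.p.\ we obtain as in Step 1 a number $n=Se^{-o(b^k)}$ of seeds in $B_r$. They are $r^{-\alpha/2}$-isolated at birth, and their mutual distances are at least $r/S\ge r^\alpha$.

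Apply Lemma \ref{L:isolated} to each seed from its birth, with the time $t_j$ and the event of Lemma \ref{L:fresh}. Thus $\pi\ge e^{-o(b^j)}$. The resulting martingales have finite variation and no common jumps, so they are orthogonal. Since $n\pi^2\to\infty$, Chebyshev's inequality shows that w.h.p.\ their final values add up to at least $n\pi/2$. W.h.p.\ at most $nK_j^{-1/2}$ of the exceptional events occur. By Lemma \ref{L:isolated}(2), at least $n\pi/8$ seeds therefore satisfy the hypothesis of Step 1 with $(j,u_*)$ in place of $(k,w)$.

Apply Step 1 to each of these seeds $m$ times in succession. By Markov's inequality, w.h.p.\ half of them are $(k,w)$-covered after a further time $(s+o(1))(2^k-2^j)$. By Lemma \ref{L:seeds}(3), $0$ is then $(k+1,\frac{u+w}2)$-covered. The total time used is
\[
s2^k+s_*2^j+s(2^k-2^j)+o(2^k)=\big(s+2^{-m-1}(s_*-s)+o(1)\big)2^{k+1}.
\]
This proves \eqref{e:contract}.
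\end{proof}

Together with \eqref{e:N}, the proposition shows that $s_*>0$.

\subsubsection*{Coexistence}

For $\cR\subset A(s)$ and $t\ge s$, let $\cR(t)$ be the set of vertices of $A(t)$ whose last ancestor in $A(s)$ belongs to $\cR$. Here a vertex counts as its own ancestor. Thus $\cR(t)$ is the red set at time $t$ if exactly $\cR$ is coloured red at time $s$. The next proposition shows that a large colour stays large, with room to spare.

\begin{prop}\label{P:persist}
There are $\delta\in(0,1)$, increasing times $s_k$ and a summable sequence $\pi_k$ such that, for all large $k$, we have $\P(|A(s_k)|<n_k^{1-\delta})\le\pi_k$ and
\[
\P\big(|\cR|\ge n_k^{1-\delta},\ |\cR(s_{k+1})|<3n_{k+1}^{1-\delta}\big)\le\pi_k
\]
for every $\cR\subset A(s_k)$ determined by the history up to time $s_k$.
\end{prop}

\begin{proof}
Fix $c_0\in(0,1-1/b)$. Put $c_1=\alpha(1-c_0-1/b)$ and $\delta=\min(c_1,\theta c_0/2)$. Choose $\delta_1,\delta_2,\delta_3>0$ in this order, each small enough in terms of the previous constants. Write $n=n_{k+1}$ and $r=r_{k+1}$, so that $n=r^\theta$ and $n_k=r^{1/2}$. Put
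\begin{gather*}
s_k=(s_*-\delta_1)2^k,\qquad s_k^+=(s_*+\delta_1)2^k,\qquad t=(s_*+\delta_3)2^{k+1},\\
L=r^{1-\delta_2},\qquad L'=r^{1-c_0}.
\end{gather*}
Call an edge \emph{long} if its length is at least $L$. Note that $L'^{-\alpha}r_k=n_kr^{-c_1}$. We ignore events whose probabilities are summable in $k$, uniformly in $\cR$. By Proposition \ref{P:match} and Lemma \ref{L:attain},
\begin{equation}\label{e:total}
|A(t)|\ge nr^{-\delta_3}.
\end{equation}

\emph{Step 1: most of $A(t)$ lies in small clusters founded near time $s_*2^k$.} Each of the following subsets of $A(t)$ has expected size at most $nr^{-2\delta_3}$.
\begin{itemize}
\item Vertices in $B_{8tL}$, or of generation above $8t$. By \eqref{e:births} and \eqref{e:gen}, the expected size is at most $nr^{-\theta\delta_2+o(1)}$.
\item Vertices descending from an edge of length at least $r^{1+\delta_2}$. By \eqref{e:far}, it is at most $nr^{-\alpha\delta_2+C\delta_3}$.
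\item Vertices descending from a long edge born outside $(s_k,s_k^+]$. Using \eqref{e:window} to bound $N(s)$ in \eqref{e:far}, it is at most $nr^{\alpha\delta_2+C\delta_3-c(\delta_1)}$.
\item Vertices descending from a long edge born in $(s_k,s_k^+]$ and from a later edge of length at least $L'$. The expected number of such long edges is at most $CtN(s_k^+)L^{-\alpha}\le n_kr^{-\alpha+C\delta_1}$. By \eqref{e:far}, each contributes at most $n_kr^{-c_1+C\delta_1}$ on average. The product is $nr^{-c_1+C\delta_1}$.
\end{itemize}

Call $x$ a \emph{founder} if it is born in $(s_k,s_k^+]$ by a long edge and $2L\le|x|\le8tr^{1+\delta_2}$. Its \emph{cluster} consists of the vertices of $A(t)$ which descend from it through at most $8t$ edges, all shorter than $L'$. The clusters are disjoint, and every vertex outside the four sets above belongs to one of them. We may now assume that:
\begin{enumerate}
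\item[(a)] the clusters have total size at least $nr^{-\delta_3}/2$;
\item[(b)] each cluster has size at most $nr^{-\theta c_0/2}$;
\item[(c)] $|A(s_k^+)|\le n_kr^{C\delta_1}$ and $|A(s_k)\setminus B_{L'}|\le\frac12n_k^{1-\delta}$.
\end{enumerate}
Here (a) follows from \eqref{e:total} and Markov's inequality. For (b), the number of births in $B(x,8tL')$ up to time $t$ is dominated by a Poisson variable of mean $Ct^2L'^\theta$, and we take a union bound over $|x|\le r^2$. For (c), use Markov's inequality: by \eqref{e:gen} and \eqref{e:far}, the second set has expected size at most $n_kr^{-c_1+C\delta_1}$.

\emph{Step 2: many founders are red.} Condition on the history up to time $s_k$, on the positions and times of all births, on which later vertices are born by long edges, and on the parents of the remaining vertices. This determines $\cR$, the clusters and (a)--(c). Suppose that these hold and that $|\cR|\ge n_k^{1-\delta}$.

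By Lemma \ref{L:parents}, the founders choose their parents independently, each among the older vertices at distance at least $L$. All of $\cR\cap B_{L'}$ is eligible. So each founder has its parent in $\cR$ with probability at least
\[
c\,\frac{|\cR\cap B_{L'}|\,(tr^{1+\delta_2})^{-1-\alpha}}{|A(s_k^+)|\,L^{-1-\alpha}}\ge r^{-\delta/2-C\delta_1}.
\]
By (a), the total size of the clusters of these founders has conditional mean at least $nr^{-\delta/2-C\delta_1}$. By (b), its variance is at most $nr^{-\delta}$ times its mean. By Chebyshev's inequality, except with probability $r^{-\delta/4}$,
\[
|\cR(t)|\ge nr^{-\delta/2-C\delta_1}.
\]

\emph{Step 3: going back to time $s_{k+1}$.} Given the history up to time $s_{k+1}$, the expectation of $|\cR(t)|$ is at most $N(t-s_{k+1})|\cR(s_{k+1})|$. By \eqref{e:N} and Markov's inequality, we may assume that $|\cR(t)|\le r^{C\delta_1^\gamma}|\cR(s_{k+1})|$. Since $\theta>\frac12$ and $\delta_1$ is small,
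\[
|\cR(s_{k+1})|\ge nr^{-\delta/2-C\delta_1^\gamma}\ge3nr^{-\theta\delta}=3n^{1-\delta}.
\]
This is the second assertion. Applying Step 3 to \eqref{e:total} gives the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} for $\alpha<\frac12$]
Fix $\eps>0$. Choose a large $k_0$ and integers $i(k)\uparrow\infty$, with $i(k_0)=0$ and increments at most $1$, such that $\sum_{k\ge k_0}2^{i(k)}\pi_k<\eps$.

Give all of $A(s_{k_0})$ one colour. At each time $s_k$ with $i(k)>i(k-1)$, split every colour into two new colours of nearly equal size. By Proposition \ref{P:persist}, with probability at least $1-2\eps$, for every $k\ge k_0$ each of the $2^{i(k)}$ colours has at least $n_k^{1-\delta}$ vertices at time $s_k$.

To a colour $\cR$ at time $s_k$ associate the set of ends whose last vertex in $A(s_k)$ lies in $\cR$. Since $\t_\infty$ is locally finite, this set is compact. On the event above it is nonempty, by K\"onig's lemma. These sets decrease with $k$, and different colours at the same time give disjoint sets. So each infinite sequence of choices at the splitting times yields an end, and different sequences yield different ends. As $\eps$ was arbitrary, there are a.s.\ continuum many ends.
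\end{proof}

\section{Harmonic competition}

\begin{proof}[Proof of Corollary \ref{C:comp}]
Translate the initial set $A$ so that it contains $0$. Every vacant site has a positive birth rate, so $A_n=A$ with positive probability for $n=|A|-1$. Condition on this event. A colour survives exactly when it is the colour of the last vertex in $A$ of some end. So (1) follows from Theorem \ref{T:main}(1).

For (2), suppose that there are $J$ colours. By Theorem \ref{T:main}(2), there are a.s.\ $J$ vertices outside $A$ with disjoint infinite families. Fix $J$ sites for which this has positive probability. By Lemma \ref{L:parents}, the probability remains positive if we also require their parents to be $J$ given vertices of $A$, one of each colour.
\end{proof}

Both of our methods degenerate at $\alpha=\frac12$. The function $\Psi$ is then constant, so the induction in Proposition \ref{P:exposure} no longer bounds $W$ by it. Also $b=1$, so the error terms in the recursion for $\log Z_k$ are no longer negligible.

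\begin{question}
How many ends does $\t_\infty$ have for a $\frac12$-walk?
\end{question}

Among the walks covered by Theorems \ref{T:two} and \ref{T:main}, those with two ends are exactly those with a finite third moment.

\begin{question}
Does every symmetric walk with finite variance and infinite third moment produce a tree with one end?
\end{question}

\end{document}
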